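\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=.9in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\Q}{\mathcal Q}
\setlist[enumerate]{label=\textup{(\alph*)}}

\title{Cherry-Picking under Imperfect Scrutiny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proposer picks a policy from a privately observed basket, and a responder approves or rejects it after seeing evidence about it. Ali, Mihm, and Siga (2026) prove that equilibrium is unique when policies are drawn independently and evidence is all or nothing. We determine how far this conclusion extends. Call evidence a \emph{test} if its inconclusive signals bear only on whether the proposal helps or harms the responder. Under any test, however noisy, and for arbitrarily correlated baskets without ties, all equilibria with trade have the same proposals, and the approval rates are generically unique. If signals are finite or policies can be lotteries, no other evidence has this property. For monotone evidence and given responder payoffs, a hazard-rate condition is necessary and sufficient for generic uniqueness. Sufficiently diffuse logistic noise satisfies it, and Gaussian noise never does. We also show that a little noise can stop all agreement when baskets are large.
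\end{abstract}

\section{Introduction}

A committee that reviews a bill seldom understands either everything about it or nothing. It receives a cost estimate or an expert's opinion, which may be wrong, and it finds some bills easier to assess than others. The sponsor knows this when he decides which bill to introduce. The evidence therefore shapes what is proposed, and what is proposed shapes how the evidence should be read.

Ali, Mihm, and Siga (2026), henceforth AMS, study this feedback in a model in which a proposer (he) selects one policy from a random basket and a responder (she) can veto it. Their main result, Theorem 1, is that the game has an essentially unique equilibrium. The proposer offers a harmful policy exactly when his temptation exceeds a threshold, and the responder may reject proposals that she cannot evaluate. Their welfare conclusions rest on this sharp prediction. The theorem assumes that the responder sees the proposal perfectly with a fixed probability and otherwise sees nothing. It also assumes that policies are independent draws from a regular distribution under which she gains on average.

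We ask which forms of evidence deliver such a prediction in every payoff environment. The answer is the class of \emph{tests}. Under a test, any two beneficial policies generate inconclusive signals in the same way. So do any two harmful policies, conditional on escaping outright exposure. A test may have any number of outcomes and may err in both directions.

Theorem \ref{thm:test} solves the game under every test. It allows any correlation among policies, and it needs neither topological assumptions nor an ex ante alignment of interests. All equilibria with trade have the same proposals, and one monotone condition determines the approval rates. Theorem \ref{thm:converse} is the converse. If the evidence is not a test, there is an environment with two equilibria in which different policies are proposed. That environment has two policies per basket and satisfies all of the assumptions that AMS place on payoffs and baskets. The converse holds if there are finitely many signals, and for arbitrary signals if lotteries over harmful policies count as policies. An example shows that some such qualification is needed.

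Although noise in a test preserves uniqueness, it can change the outcome considerably. Theorem \ref{thm:large} finds the limiting approval rates in large baskets. If the proposer's gains from harmful policies are unbounded and his gains from beneficial ones are not, any chance of a misreading eventually eliminates agreement altogether.

An analyst who knows the responder's payoffs might obtain uniqueness from evidence that is not a test. For monotone evidence, Theorem \ref{thm:ordered} says exactly when. For instance, suppose that the responder sees her payoff plus logistic noise, and that this payoff ranges over $[-b,b]$. Uniqueness is then guaranteed if and only if the scale of the noise is at least $b$. With Gaussian noise, it is not guaranteed at any variance.

Section \ref{sec:example} gives an example of multiplicity, and Section \ref{sec:model} sets up the model. Section \ref{sec:main} presents the results on tests, and Section \ref{sec:ordered} treats monotone evidence. Section \ref{sec:lit} discusses earlier work and open cases. Proofs are in the Appendix.

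\section{An Example}\label{sec:example}

The basket consists of two independent uniform draws from the three policies below. The responder either understands the proposal or sees a blank signal. Unlike in AMS, one policy is easier to understand than the others.
\begin{center}
\begin{tabular}{lccc}
&Proposer's payoff&Responder's payoff&Chance understood\\ \hline
Transparent reform (T)&$5$&$2$&$3/4$\\
Opaque reform (O)&$7$&$2$&$1/4$\\
Harmful policy (H)&$15$&$-1$&$1/4$
\end{tabular}
\end{center}
If she accepts a blank signal with probability $\alpha$, the three policies give the proposer $5(3+\alpha)/4$, $7(1+3\alpha)/4$, and $45\alpha/4$. He proposes his first, second, and third choices with probabilities $5/9$, $3/9$, and $1/9$. This determines her ex ante gain from accepting blank signals:
\begin{center}
\begin{tabular}{lcccc}
$\alpha$&$[0,7/24)$&$(7/24,3/8)$&$(3/8,1/2)$&$(1/2,1]$\\ \hline
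His ranking&T, O, H&T, H, O&H, T, O&H, O, T\\
Her gain&$25/36$&$7/36$&$-3/36$&$5/36$
\end{tabular}
\end{center}
There are three equilibria, with $\alpha=3/8$, $\alpha=1/2$, and $\alpha=1$. In the first two, the proposer mixes between tied policies so that the responder is indifferent.

The first two changes in his ranking show the force that AMS identify: more trust invites the harmful policy, which makes trust less attractive. The third change works in the opposite direction. More trust leads him to replace the transparent reform with the opaque one. A blank signal is then more likely to conceal a reform, which justifies the extra trust. If all three policies were understood with probability $1/4$, her gain would always be positive and $\alpha=1$ would be the only equilibrium.

\section{Model}\label{sec:model}

\paragraph{Policies and Evidence:} Relative to the status quo, a policy $x$ gives $\pi_P(x)>0$ to the proposer and $\pi_R(x)\ne0$ to the responder. It is \emph{beneficial} if $\pi_R(x)>0$ and \emph{harmful} otherwise. When proposed, it generates a signal in a standard Borel space $S$. The signal has distribution $Q_x$, with density $q_x$ relative to a $\sigma$-finite measure $m$. All objects are jointly measurable, and we ignore $m$-null sets of signals.

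A \emph{technology} is a pair $(\Q^+,\Q^-)$ of nonempty sets of densities, namely those that beneficial and harmful policies can have. Let $S^+$ be the smallest set of signals that carries every density in $\Q^+$, and define $S^-$ likewise. Signals in $I=S^+\cap S^-$ are \emph{inconclusive}. Any other signal proves the proposal to be beneficial or harmful. We leave out harmful policies that are always exposed, since they can never pass. Thus $Q_x(I)>0$ for harmful $x$.

\paragraph{Baskets:} A basket $B$ is a finite nonempty list of policies. An \emph{environment} is any distribution over baskets that is consistent with the technology, satisfies $\E\sum_{x\in B}|\pi_R(x)|<\infty$, and offers a beneficial policy with positive probability.

\paragraph{Timing and Strategies:} The proposer sees $B$ and proposes a policy $X\in B$. The responder sees the signal $s$ and accepts with probability $a(s)$. A \emph{rule} is a function $a:S\to[0,1]$ that equals one on $S^+\setminus I$ and zero on $S^-\setminus I$. It approves $x$ with probability $A_x=\int aq_x\,dm$.

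In an \emph{equilibrium}, the rule maximizes the responder's expected payoff. In almost every basket, the proposal maximizes $A_x\pi_P(x)$ and is not weakly dominated, across rules, by another policy in the basket.\footnote{We thus require that conclusive evidence be obeyed and that proposals be undominated. Neither requirement eliminates a Bayes--Nash equilibrium of the AMS game, up to null sets. With general baskets, they prevent multiplicity that comes only from unreached conclusive signals or from indifference among proposals that are sure to fail.} An equilibrium has \emph{trade} if the proposal is approved with positive probability. To speak of a unique proposal, we impose the following on all environments from now on.

\begin{assumption}\label{ass:ties}
For every rule, almost surely no two entries of the basket have the same strictly positive value of $A_x\pi_P(x)$.
\end{assumption}

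This holds if the proposer's payoffs have a joint density conditional on the size of the basket and the signal distributions of its entries. In AMS, it follows from their thin indifference curves.

We call an environment \emph{standard} if the basket consists of a fixed number of i.i.d.\ draws, the pair $(\pi_P,\pi_R)$ has a strictly positive density on a compact rectangle that contains both signs of $\pi_R$, and $\E[\pi_R]>0$. A standard environment meets all of the conditions that AMS impose on payoffs and baskets.

\begin{example}\label{ex:ams}
With probability $\lambda\in(0,1)$ the responder learns the sign of $\pi_R(x)$, and otherwise she sees a blank. This is the technology of AMS. Their informed responder sees the whole policy, but only the sign affects her decision.
\end{example}

\begin{example}\label{ex:fallible}
As in Example \ref{ex:ams}, except that a reported sign is wrong with probability $\varepsilon\in(0,1/2)$. All three signals are now inconclusive.
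\end{example}

\begin{example}\label{ex:noise}
The responder's payoff ranges over $[-b,b]\setminus\{0\}$, and she sees $s=\pi_R(x)+\sigma\xi$. The noise $\xi$ has a positive, continuously differentiable, strictly log-concave density $\psi$ on $\mathbb R$.
\end{example}

\section{Evidence and Trust}\label{sec:main}

\subsection{Equilibrium Behavior under Tests}

\begin{definition}
A technology is a \textbf{test} if all densities in $\Q^+$ coincide on $I$ and all densities in $\Q^-$ are proportional to one another on $I$.
\end{definition}

Examples \ref{ex:ams} and \ref{ex:fallible} are tests. Example \ref{ex:noise} and the technology of Section \ref{sec:example} are not.

Fix a test. On $I$, beneficial policies have a common density $g>0$. A harmful policy $x$ has density $e(x)f$ there, where $f>0$, $\int_If=1$, and $e(x)=Q_x(I)$ is its chance of escaping exposure. Call $\alpha=\int_Iaf$ the \emph{leniency} of a rule, so that a harmful policy passes with probability $\alpha e(x)$. The highest approval rate for beneficial policies at leniency $\alpha$ is
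\[
R(\alpha)=1-\int_Ig+\max\Big\{\int_Iag:\int_Iaf=\alpha\Big\}.
\]
By the Neyman--Pearson lemma, it is attained by accepting the signals with the highest ratio $g/f$. The function $R$ is continuous, concave, and strictly increasing, with one-sided derivatives $R'_-$ and $R'_+$. The \emph{premium} $\rho(\alpha)=R(\alpha)/\alpha$ is therefore nonincreasing. We set $\rho(0)=\infty$.

Following AMS, let $M(B)$ be the beneficial policy in $B$ with the highest $\pi_P$. Let $H(B)$ be the harmful policy with the highest $e\pi_P$. The \emph{temptation} of the basket is
\[
T(B)=\frac{e(H(B))\,\pi_P(H(B))}{\pi_P(M(B))},
\]
with $T=0$ if $B$ has no harmful policy and $T=\infty$ if it has no beneficial one. If the proposer offers $M$ exactly when $T<\rho$, the responder's potential gains and losses are
\[
G(\rho)=\E\big[\pi_R(M)\1_{T<\rho}\big],\qquad
L(\rho)=\E\big[e(H)|\pi_R(H)|\1_{T\ge\rho}\big].
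\]
Her marginal return to leniency is $\Phi(\alpha)=R'_-(\alpha)G(\rho(\alpha))-L(\rho(\alpha))$. Let
\[
\alpha^*=\sup\{\alpha\in(0,1]:\Phi(\alpha)\ge0\},\qquad \sup\varnothing=0.
\]
We say that a property holds \emph{generically} if, when the responder's losses from harmful policies are multiplied by $\kappa>0$, it holds for all but countably many $\kappa$.

\begin{theorem}\label{thm:test}
Suppose the technology is a test. The following hold in every environment:
\begin{enumerate}
\item In an equilibrium with trade and leniency $\alpha$, beneficial policies pass with probability $R(\alpha)$. The proposer offers $M(B)$ if $T(B)<\rho(\alpha)$ and $H(B)$ otherwise.
\item An equilibrium with trade exists if and only if $R(\alpha^*)>0$. In that case, there is one with leniency $\alpha^*$.
\item All equilibria with trade have the same proposal in almost every basket and give the responder the same payoff.
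\item They also have the same leniency, unless $R$ is affine and $\Phi$ vanishes on some interval. In particular, the leniency is unique if $R$ is strictly concave, and it is generically unique under every test.
\end{enumerate}
\end{theorem}

In Example \ref{ex:ams}, $e=1-\lambda$ and $R(\alpha)=\lambda+(1-\lambda)\alpha$. Part (a) then says that the proposer offers $M(B)$ when his proportional gain from cherry-picking is below $\tau=\lambda/((1-\lambda)\alpha)$. Moreover, $\Phi(\alpha)=(1-\lambda)V_R(\tau)$, where $V_R(\tau)$ is the payoff from accepting a blank signal when he uses the threshold $\tau$. Under the assumptions of AMS, $V_R$ has at most one positive zero (their Lemma 2), so the exception in (d) does not arise and we recover their equilibrium. Thus independence, regularity, and ex ante alignment are not needed for a unique prediction about proposals. The all-or-nothing form of evidence is not needed either.

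\subsection{Why Only Tests Will Do}

\begin{theorem}\label{thm:converse}
Suppose the technology is not a test, and that at least one of the following holds:
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item two densities in $\Q^+$ differ on $I$;
\item $\Q^-$ is convex;
\item there are finitely many signals.
\end{enumerate}
Then some standard environment with two policies per basket has two equilibria with trade whose proposals differ with positive probability.
\end{theorem}

Condition (ii) holds if lotteries over harmful policies are themselves possible policies. Replacing $\Q^-$ by its convex hull does not affect whether a technology is a test. The two theorems therefore combine into a characterization.

\begin{corollary}
Take any technology and allow lotteries over harmful policies. Equilibria with trade agree on proposals in every environment if and only if the technology is a test. With finitely many signals, the same holds without lotteries.
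\end{corollary}

There is no margin of safety around Example \ref{ex:ams}. If beneficial policies can differ at all in their chance of being understood, condition (i) applies and uniqueness fails in some standard environment. By contrast, harmful policies may differ freely in their chance of being exposed.

Theorem \ref{thm:converse} would be false if conditions (i)--(iii) were simply deleted.

\begin{proposition}\label{prop:exotic}
There is a technology with a continuum of signals, one beneficial density, and two harmful densities that is not a test, but under which equilibria with trade agree on proposals in every environment.
\end{proposition}

\subsection{Proof Sketch for Theorems \ref{thm:test} and \ref{thm:converse}}

Under a test, the rule does not affect how the proposer ranks beneficial policies among themselves, or harmful policies among themselves. It affects only the premium for offering a beneficial one. Greater leniency lowers that premium, and so worsens the proposals. Worse proposals make leniency less attractive, so two equilibria cannot have different proposals.

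For the converse, we look for two policies whose ranking confirms itself. If the responder expects the proposer to favor the first, her best reply should make the first more profitable, and likewise for the second. When beneficial policies generate different evidence, two of them form such a pair. Otherwise the pair consists of two harmful policies, or of one policy of each sign. We force each ranking in turn, take an equilibrium of the constrained game, and show that the constraint is slack. Because it is strictly slack, both equilibria survive when we smooth the distribution of policies.

\subsection{How Noise Deepens Distrust}

Fix a test, and let the basket consist of $K$ independent draws from a distribution $\phi$ under which both beneficial and harmful policies have positive probability. Let $\pi^+$ be the essential supremum of $\pi_P$ over beneficial policies, and $\pi^-$ that of $e\pi_P$ over harmful ones. Assume that at least one is finite. The limiting temptation, and the largest premium that the test can provide, are
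\[
\rho_\infty=\pi^-/\pi^+,\qquad \bar\rho=\lim_{\alpha\downarrow0}\rho(\alpha).
\]

\begin{theorem}\label{thm:large}
The following hold:
\begin{enumerate}
\item If $\bar\rho<\rho_\infty$, then no equilibrium has trade once $K$ is sufficiently large.
\item If $\bar\rho>\rho_\infty$ or $\bar\rho=\infty$, then equilibria with trade exist for all large $K$. Their leniencies converge to $\alpha_\infty=\sup\{\alpha\in(0,1]:\rho(\alpha)\ge\rho_\infty\}$.
\end{enumerate}
\end{theorem}

In Example \ref{ex:ams}, $\bar\rho=\infty$, so trade always survives. For that technology, AMS prove an upper bound on the limiting leniency (their Theorem 2) and note that it is attained for deterministic basket sizes. Part (b) extends this limit to every test, without their assumptions on how the players' payoffs are related.

Part (a) has no counterpart in their model. In Example \ref{ex:fallible}, $\bar\rho=(1-\varepsilon)/\varepsilon$. In the leading example of AMS, $\pi_P$ is exponentially distributed and $\pi_R=2-\pi_P$, so $\rho_\infty=\infty$. They show that the approval rate tends to $\lambda$ when $\varepsilon=0$. For every $\varepsilon\in(0,1/2)$, it is exactly zero in all sufficiently large baskets.

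\section{Extension: Given Payoffs and Monotone Evidence}\label{sec:ordered}

Theorem \ref{thm:converse} chooses both players' payoffs. We now fix the responder's side of the problem. Each policy has a \emph{feature} $\theta\in\Theta$ that determines $\pi_R(\theta)$ and $q_\theta$, and both signs of $\pi_R$ occur. The proposer's payoffs and the distribution of baskets remain unrestricted. Write $v_\theta(s)=\pi_R(\theta)q_\theta(s)$ for what a proposal with feature $\theta$ contributes to the gain from accepting $s$.

\begin{definition}
Evidence is \textbf{ordered} if $I$ is a finite subset or an interval of $\mathbb R$, and the reference measure can be chosen with $m(I)=1$ so that, for every $\theta$, $q_\theta$ is positive and $v_\theta$ is strictly increasing on $I$.
\end{definition}

Example \ref{ex:noise} is ordered: take $m$ to be the signal distribution of a break-even policy. So is the technology of Section \ref{sec:example}, in which $I$ is a single point. Define the hazard rate
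\[
h_\theta(s)=\frac{q_\theta(s)}{Q_\theta(S^+\setminus I)+Q_\theta(\{s'\in I:s'\ge s\})}.
\]
It measures how heavily a policy relies on signal $s$ when $s$ is the lowest signal accepted. Our condition is that policies which rely more on a signal contribute less to it. For all $\theta,\theta'$ and almost every $s\in I$,
\begin{equation}\tag{U}\label{eq:U}
h_\theta(s)>h_{\theta'}(s)\quad\Longrightarrow\quad v_\theta(s)\le v_{\theta'}(s).
\end{equation}
This condition does not depend on the reference measure. Call an equilibrium \emph{active} if inconclusive signals are accepted with positive probability. When no signal is conclusive, this is the same as having trade.

\begin{theorem}\label{thm:ordered}
Suppose evidence is ordered. The following hold:
\begin{enumerate}
\item If \eqref{eq:U} holds, then every environment generically has at most one active equilibrium. If $m$ has no atoms in $I$, the word ``generically'' can be deleted.
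\item If \eqref{eq:U} fails, then some environment with i.i.d.\ draws and $\E[\pi_R]>0$ has at least two active equilibria for every $\kappa$ near one. It can be chosen to be standard if $\Theta$ is a compact interval with zero removed, $\pi_R(\theta)=\theta$, and $q_\theta(s)$ is continuous in $\theta$ for every $s$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:noise}
In Example \ref{ex:noise}, every environment has at most one equilibrium with trade if and only if
\[
\sigma\ge b\,\sup_{\xi}\frac{|\psi'(\xi)|}{\psi(\xi)}.
\]
For standard logistic noise this reads $\sigma\ge b$. For Gaussian noise it fails at every $\sigma$.
\end{corollary}

In Example \ref{ex:noise}, a stricter cutoff moves the proposer toward policies that are better for the responder in every basket. But much better policies seldom generate marginal signals. Their arrival can therefore make a marginal signal worse news, which vindicates the stricter cutoff.

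Theorem \ref{thm:ordered} also covers the AMS model with a chance $\lambda(\theta)\in(0,1)$ of being understood that depends on the policy. There, \eqref{eq:U} restricts only beneficial policies. It says that $\lambda(\theta)<\lambda(\theta')$ implies $(1-\lambda(\theta))\pi_R(\theta)\le(1-\lambda(\theta'))\pi_R(\theta')$. More transparent reforms must be sufficiently more valuable, which is not the case in Section \ref{sec:example}.

\section{Discussion and Related Literature}\label{sec:lit}

The game, the reduction of a basket to two candidate proposals, and the threshold argument for uniqueness are due to AMS. They in turn build on the project-choice model of Armstrong and Vickers (2010). Theorem \ref{thm:test} combines their argument with a standard device from inspection games, which is to summarize a statistical test by its Neyman--Pearson frontier; see Avenhaus, von Stengel, and Zamir (2002). Our main contribution is to identify the limits of this argument, in Theorems \ref{thm:converse} and \ref{thm:ordered}.

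Self-confirming approval standards are familiar from Coate and Loury (1993). Che, Dessein, and Kartik (2013) show how an agent tilts his recommendation toward projects that a principal is inclined to accept. Si and Zhou (2026) study approval under additive noise with costly signaling, and there too the principal's standard does not respond monotonically to the agent's behavior. The Gaussian case of Corollary \ref{cor:noise} reflects the fact that first-order stochastic dominance need not survive Bayesian updating (Bikhchandani, Segal, and Sharma, 1992). The breakdown in Theorem \ref{thm:large}(a) recalls Bagwell's (1995) observation that slight noise can have large effects on a first mover. Ravid (2020) and Wolitzky (2023) study bargaining with imperfectly observed offers.

Two cases remain open. First, suppose that conditions (i)--(iii) of Theorem \ref{thm:converse} all fail. Proposition \ref{prop:exotic} shows that tests are then not the only technologies that guarantee uniqueness, and we have not classified the others. Second, when the responder's payoffs are fixed, our characterization covers only ordered evidence.

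\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item \textsc{Ali, S. N., M. Mihm, and L. Siga} (2026): ``The Cherry-Picking Trap,'' arXiv:2611.14983.
\item \textsc{Armstrong, M. and J. Vickers} (2010): ``A Model of Delegated Project Choice,'' \emph{Econometrica}, 78, 213--244.
\item \textsc{Avenhaus, R., B. von Stengel, and S. Zamir} (2002): ``Inspection Games,'' in \emph{Handbook of Game Theory}, vol.~3, ed.\ by R. J. Aumann and S. Hart, North-Holland, chap.~51.
\item \textsc{Bagwell, K.} (1995): ``Commitment and Observability in Games,'' \emph{Games and Economic Behavior}, 8, 271--280.
\item \textsc{Bikhchandani, S., U. Segal, and S. Sharma} (1992): ``Stochastic Dominance under Bayesian Learning,'' \emph{Journal of Economic Theory}, 56, 352--377.
\item \textsc{Che, Y.-K., W. Dessein, and N. Kartik} (2013): ``Pandering to Persuade,'' \emph{American Economic Review}, 103, 47--79.
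\item \textsc{Coate, S. and G. C. Loury} (1993): ``Will Affirmative-Action Policies Eliminate Negative Stereotypes?'' \emph{American Economic Review}, 83, 1220--1240.
\item \textsc{Ravid, D.} (2020): ``Ultimatum Bargaining with Rational Inattention,'' \emph{American Economic Review}, 110, 2948--2963.
\item \textsc{Si, S. and Y. Zhou} (2026): ``Pitfall of Precision in Noisy Signaling,'' arXiv:2605.13039.
\item \textsc{Wolitzky, A.} (2023): ``Unobserved-Offers Bargaining,'' \emph{American Economic Review}, 113, 136--173.
\end{list}

\appendix
\section{Appendix}

\subsection{Proof of Theorem \ref{thm:test}}

The functions $g$ and $f$ are positive on $I$ because $S^+$ and $S^-$ are minimal. The set of rules is convex and weak$^*$ compact, so $R$ is the upper boundary of a compact convex set. Hence $R$ is concave and continuous. Mixing a rule of leniency below one with the rule that accepts all of $I$ shows that $R$ is strictly increasing. Since $G$ is nondecreasing and $L$ is nonincreasing, $\Phi$ is nonincreasing.

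Assumption \ref{ass:ties}, applied to the rule that accepts all of $I$, makes $M$ and $H$ almost surely unique. Applied to a rule that attains $R(\alpha)$, it gives $\Pr(T=\rho(\alpha))=0$ for $\alpha>0$. Thus $G\circ\rho$ and $L\circ\rho$ are continuous on $(0,1]$. If $R(0)>0$, dominated convergence makes them continuous at zero as well.

For part (a), let $\hat G=\E[\pi_R(X)\1_{\pi_R(X)>0}]$ and $\hat L=\E[e(X)|\pi_R(X)|\1_{\pi_R(X)<0}]$. A rule with leniency $\alpha$ that approves beneficial policies with probability $\beta$ gives the responder $\beta\hat G-\alpha\hat L$. In an equilibrium with trade, $\hat G>0$, since otherwise her payoff would be negative. Hence $\beta=R(\alpha)$. If $\alpha>0$, the proposer compares $R(\alpha)\pi_P(M)$ with $\alpha e(H)\pi_P(H)$, which gives the stated strategy. If $\alpha=0$, trade requires $R(0)>0$. He then offers $M$ whenever it exists. Otherwise he offers $H$, which dominates the other harmful policies.

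It follows that $\alpha$ is the leniency of an equilibrium with trade if and only if $R(\alpha)>0$ and
\begin{equation}\label{eq:foc}
R'_+(\alpha)G(\rho(\alpha))\le L(\rho(\alpha))\le R'_-(\alpha)G(\rho(\alpha)),
\end{equation}
where the first inequality is omitted at $\alpha=1$ and the second at $\alpha=0$. Indeed, these are the optimality conditions for the responder's concave problem.

For part (b), suppose $R(\alpha^*)>0$. If $\alpha^*>0$, left-continuity of $R'_-$ gives the second inequality in \eqref{eq:foc}. If $\alpha^*<1$, letting $\alpha\downarrow\alpha^*$ in $\Phi(\alpha)<0$ gives the first. Conversely, the leniency $\alpha$ of an equilibrium with trade satisfies $\alpha\le\alpha^*$ by \eqref{eq:foc}, so $R(\alpha^*)\ge R(\alpha)>0$.

For part (c), take equilibria with trade and leniencies $\alpha<\alpha'$. Let $(G,L)$ and $(G',L')$ be their gains and losses. As $\rho(\alpha)\ge\rho(\alpha')$, we have $G\ge G'$ and $L\le L'$. Put $k=(R(\alpha')-R(\alpha))/(\alpha'-\alpha)>0$. In neither equilibrium does the responder prefer the other rule, so
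\[
kG\le L\le L'\le kG'\le kG.
\]
Thus $G=G'$ and $L=L'$. Since $\pi_R(M)>0$, we get $\Pr(\rho(\alpha')\le T<\rho(\alpha))=0$, so the proposals agree. Both rules are best replies to these proposals, and so they give her the same payoff.

For part (d), both $\alpha$ and $\alpha'$ maximize the concave function $t\mapsto R(t)G-tL$. Hence $R$ is affine and $\Phi=0$ on $(\alpha,\alpha')$. If this occurs when losses are multiplied by $\kappa$, then $R'_-(t)G(\rho(t))=\kappa L(\rho(t))>0$ for some rational $t$. Each $t$ admits at most one such $\kappa$. \qed

\subsection{Proof of Theorem \ref{thm:converse}}

Each construction uses three densities from the technology, which we call \emph{kinds}. Let $q$ be the vector of these densities. The proposer's strategy matters to the responder only through the vector $z$ of \emph{stakes}, where $z_k=\E[\pi_R(X)\1_{X\text{ is of kind }k}]$. Her best replies accept where $z\cdot q>0$ and reject where $z\cdot q<0$. Put $A_k(z)=Q_k(z\cdot q>0)$. Call $z$ \emph{decisive} if $z\cdot q\ne0$ almost everywhere on $\{q\ne0\}$. By Fubini's theorem, almost every $z$ is decisive. We use two facts, the second of which follows from dominated convergence.
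\begin{enumerate}[label=(F\arabic*)]
\item If $\tilde z\ge z$, every best reply to $\tilde z$ accepts the signals with $z\cdot q>0$. Its approval rates are therefore at least $A(z)$.
\item If $z$ is decisive and $\tilde z\to z$, the approval rates of any best replies to $\tilde z$ converge to $A(z)$.
\end{enumerate}

A \emph{seed} is a finite set of policies of the three kinds, including both signs. They have distinct proposer payoffs $u_k$, responder payoffs $r_k$, and probabilities $p_k>0$ with $\sum_kp_kr_k>0$. The basket consists of two independent draws. (Seeds are auxiliary and do not satisfy Assumption \ref{ass:ties}.) Mark two policies $i$ and $j$. Let $\Gamma_i$ be the game in which the proposer must offer $i$ when the basket consists of $i$ and $j$, and is otherwise free. Define $\Gamma_j$ likewise. The seed is \emph{self-confirming} if $u_iA_i>u_jA_j$ in every Nash equilibrium of $\Gamma_i$, and $u_jA_j>u_iA_i$ in every Nash equilibrium of $\Gamma_j$.

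\begin{lemma}\label{lem:smooth}
If a self-confirming seed exists, the conclusion of Theorem \ref{thm:converse} holds.
\end{lemma}

\begin{proof}
Take a compact rectangle in $(0,\infty)\times\mathbb R$ whose interior contains every $(u_k,r_k)$. For large $n$, define $\phi_n$ as follows. With probability $(1-1/n)p_k$, draw the payoffs uniformly from the square of side $1/n$ centered at $(u_k,r_k)$. With probability $1/n$, draw them uniformly from the rectangle. Points in square $k$ have the kind of policy $k$, and other points have a fixed kind of the appropriate sign. Assumption \ref{ass:ties} holds because there are three kinds and $\pi_P$ has a density. So two draws from $\phi_n$ form a standard environment for large $n$.

Constrain the proposer to offer the policy in square $i$ when the other lies in square $j$, and to offer an undominated policy in all other baskets. The players' payoffs have the form $w\cdot A$ and $z\cdot A$, where $A\in[0,1]^3$ lists the approval rates and $(w,z)\in\mathbb R^6$ depends only on his strategy. The feasible sets of $A$ and of $(w,z)$ are continuous affine images of convex weak$^*$ compact sets. By Kakutani's theorem, the constrained game has a Nash equilibrium.

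Along a subsequence, its approval rates converge to some $A$. We may assume that the probability of choosing square $k$, given draws in squares $k$ and $l$, also converges for all $k,l$. The limit is a Nash equilibrium of $\Gamma_i$. For the responder, this follows because the stakes converge. For the proposer, if $u_kA_k>u_lA_l$, then eventually every point of square $k$ is strictly better than every point of square $l$.

Hence $u_iA_i>u_jA_j$. Far enough along the subsequence, every point of square $i$ is therefore strictly better for him than every point of square $j$. Excluding dominated policies never lowers his maximum. So we have an equilibrium of the unconstrained game, and it has trade. Repeat the argument for $j$, along a further subsequence. The two equilibria differ on baskets with one draw in each of the two squares.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $f_0,f_1,f_2\ge0$ be integrable, and suppose $f_1\ne f_2$ on a non-null subset of $\{f_0>0\}$. Then
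$\int(f_1-f_2)\1_{\{y_1f_1+y_2f_2<f_0\}}\ne0$
for a set of $y\in(0,\infty)^2$ of positive measure.
\end{lemma}

\begin{proof}
The function $W(y)=\int(f_0-y_1f_1-y_2f_2)^+$ is Lipschitz, and the integral in the statement equals $\partial_2W-\partial_1W$ for almost every $y$. If it vanishes almost everywhere, $W$ is constant on each segment $y_1+y_2=\tau$. Then $2W(\tau/2,\tau/2)=W(\tau,0)+W(0,\tau)$, which forces $(f_0-\tau f_1)(f_0-\tau f_2)\ge0$ almost everywhere. Applying this to all rational $\tau>0$ gives $f_1=f_2$ almost everywhere on $\{f_0>0\}$.
\end{proof}

\begin{lemma}\label{lem:swap}
Let kind $0$ be beneficial and kinds $i,j$ harmful. Suppose that $z$ and $z'$ are decisive, with $z_0=z_0'>0$, $z_i=z_i'<0$, and $z_j<z_j'<0$, and that
\begin{equation}\label{eq:swap}
A_i(z')A_j(z)>A_i(z)A_j(z').
\end{equation}
Then a self-confirming seed exists.
\end{lemma}

\begin{proof}
By \eqref{eq:swap}, $A_i(z')>0$ and $A_j(z')\ge A_j(z)>0$. We can choose $u_i\ne u_j$ with
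\[
u_iA_i(z)<u_jA_j(z),\qquad u_iA_i(z')>u_jA_j(z').
\]
The seed has one policy of each harmful kind, and these two are marked. For small $p_j$, give kind $0$ total probability $p_0=(1-p_j)z_j'/z_j$, and let $p_i=1-p_j-p_0$.

Suppose for now that the proposer ranks harmful policies above beneficial ones. In $\Gamma_j$, he offers $j$ with probability $p_j(2-p_j)$ and $i$ with probability $p_i(p_i+2p_0)$. Choose $r_j$ and $r_i$ so that the resulting stakes are $z_j$ and $z_i$. In $\Gamma_i$, probability $2p_ip_j$ moves from $j$ to $i$. Let $z''$ consist of $z_0$ and the resulting harmful stakes. As $p_j\to0$, $z''\to z'$. By (F2), we can fix $p_j$ so small that $A_i(z'')>0$ and every best reply to $z''$ has $u_iA_i>u_jA_j$.

Choose $0<u_0<\min\{u_jA_j(z),u_iA_i(z'')\}$. Split kind $0$ into two policies with
\[
(p,u,r)=\Big(p_0-\varepsilon,\ u_0,\ \frac{z_0}{2(p_0^2-\varepsilon^2)}\Big)
\quad\text{and}\quad
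(p,u,r)=\Big(\varepsilon,\ \frac{u_0}2,\ \frac{z_0}{2\varepsilon^2}\Big).
\]
The \emph{intended ranking} puts the harmful policies on top and the rare policy last. It gives kind $0$ the stake $z_0$. For small $\varepsilon$, the responder's average payoff is positive, and the rare policy is the best one for her. Any departure from the intended ranking then weakly raises every stake.

In any Nash equilibrium of $\Gamma_j$, the stakes are therefore at least $z$. By (F1), $u_jA_j>u_0$. Also $A_0>0$, because $q_0>0$ on the non-null set $\{z\cdot q>0\}$. If $u_iA_i\le u_0$, then $u_jA_j>u_iA_i$. Otherwise the proposer strictly prefers to follow the intended ranking, the stakes equal $z$, and again $u_jA_j>u_iA_i$. The argument for $\Gamma_i$ is the same, with $z''$ in place of $z$ and the roles of $i$ and $j$ exchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:converse}]
By Lemma \ref{lem:smooth}, it suffices to find a self-confirming seed.

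\medskip\noindent\emph{Case 1: beneficial densities $q_i$ and $q_j$ differ on $I$.}
They differ on a non-null subset of $\{q_b>0\}$ for some harmful density $q_b$. By Lemma \ref{lem:sep}, and after relabeling, there is a decisive $z=(z_i,z_j,z_b)=(y_i,y_j,-1)$ with $y_i,y_j>0$ and $A_i(z)<A_j(z)$.

Use one policy of each kind, and mark $i$ and $j$. Set $u_j=1$, and choose $u_i>1$ with $u_iA_i(z)<A_j(z)$. Choose $\delta>0$ so small that $Y=y_i(1+2/\delta)$ satisfies $u_i(1-1/Y)>1$. Let $p_j=\varepsilon$, $p_i=\varepsilon\delta$, and $p_b=1-p_i-p_j$, and put
\[
r_i=\frac{y_i}{p_i^2},\qquad r_j=\frac{y_j}{p_j^2+2p_ip_j},\qquad r_b=\frac{-1}{p_b(2-p_b)}.
\]
The ranking $b,j,i$ generates the stakes $z$. The average payoff is at least $y_i/p_i-1$, which is positive for small $\varepsilon$. We take $u_b$ to be large.

In $\Gamma_i$, whatever the proposer does, the stake of $i$ is at least $Y$ and that of $b$ is at least $-1$. The responder rejects only where $Yq_i\le q_b$. So $A_i\ge1-1/Y$, and $u_iA_i>1\ge u_jA_j$.

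In $\Gamma_j$, the stakes are always at least $z$, so $A_j\ge A_j(z)$. If $u_bA_b>u_i$, then $b$ is his strict favorite, the stakes equal $z$, and $u_iA_i<A_j$. Otherwise $A_b\le u_i/u_b$. Since $y_iq_i\le q_b$ wherever $z\cdot q\le0$,
\[
A_i\le A_i(z)+\frac{A_b}{y_i}\le A_i(z)+\frac{u_i}{u_by_i}.
\]
For large $u_b$, this again gives $u_iA_i<A_j$.

\medskip
In the remaining cases, all beneficial densities equal some $g>0$ on $I$. Fix one of them, $q_0$. As the technology is not a test, there are harmful densities $q_1,q_2$ that are not proportional on $I$.

\medskip\noindent\emph{Case 2: $\Q^-$ is convex.}
Apply Lemma \ref{lem:sep} on $I$, with $f_0=g$ and $f_k=q_k/Q_k(I)$ for $k=1,2$. After relabeling, we obtain $y$ such that $E=\{s\in I:y_1f_1+y_2f_2<g\}$ satisfies $\int_Ef_1<\int_Ef_2$. We may also assume that $y_1f_1+y_2f_2\ne g$ almost everywhere on $I$.

Let $q_i=q_1$. Let $q_j$ be the mixture of $q_1$ and $q_2$ that satisfies $Yq_j=y_1f_1+y_2f_2$ on $I$ for some $Y>0$. The vector $\hat z=(\hat z_0,\hat z_i,\hat z_j)=(1,0,-Y)$ is decisive, because $q_j>0$ wherever $q_i>0$. It satisfies
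\[
A_i(\hat z)/Q_i(I)<A_j(\hat z)/Q_j(I).
\]
By (F2), this inequality holds with a uniform gap near $\hat z$. As $z'\to(1,0,0)$ with negative harmful stakes, both $A_i(z')/Q_i(I)$ and $A_j(z')/Q_j(I)$ tend to one. So \eqref{eq:swap} holds whenever $(z_0,z_i,z_j,z_j')$ is close to $(1,0,-Y,0)$ and $z_i,z_j'<0$. Almost every such choice makes $z$ and $z'$ decisive, and Lemma \ref{lem:swap} applies.

\medskip\noindent\emph{Case 3: there are finitely many signals.}
For $s\in I$, let $\ell(s)=(q_1(s),q_2(s))/g(s)$. Group the signals that have the same vector $\ell$, and list the groups in increasing lexicographic order. Let $F$ be the first group at which the vectors listed so far span $\mathbb R^2$. Let $E$ be the union of the earlier groups. The vectors $(Q_1(E),Q_2(E))$ and $(Q_1(F),Q_2(F))$ are linearly independent, so we can label $\{i,j\}=\{1,2\}$ such that
\begin{equation}\label{eq:EF}
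Q_i(F)Q_j(E)>Q_j(F)Q_i(E).
\end{equation}

Suppose first that $\ell_j(F)>0$. For small $\eta>0$, the lexicographic order is the order of $\ell_1+\eta\ell_2$. At the stakes $(z_0,z_1,z_2)=(\ell_1(F)+\eta\ell_2(F),-1,-\eta)$, the responder strictly prefers to accept $E$, is indifferent on $F$, and strictly prefers to reject the rest of $I$. Lowering the stake of $j$ slightly makes her reject $F$, and raising it slightly makes her accept $F$. For these two vectors, \eqref{eq:swap} is exactly \eqref{eq:EF}. Lemma \ref{lem:swap} applies.

Suppose instead that $\ell_j(F)=0$. By \eqref{eq:EF}, $Q_j(E)>0$. The lexicographic order then rules out $j=1$. Hence $\ell(F)=(l,0)$ with $l>0$, $E=\{s\in I:\ell_1(s)<l\}$, and $Q_2(E)>0$.

Use one policy of each kind, and mark $0$ and $2$. Put $\beta=Q_0(E)+Q_0(S^+\setminus I)$, and choose $u_0\ne u_2$ with
\begin{equation}\label{eq:last}
u_0\beta<u_2Q_2(E)<u_0\big(\beta+Q_0(F)\big).
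\end{equation}
Let $p_0=\varepsilon$, $p_2=\varepsilon\delta$, and $p_1=1-p_0-p_2$, and put
\[
r_0=\frac{l+\eta}{\varepsilon^2(1+2\delta)},\qquad r_1=\frac{-1}{p_1(2-p_1)},\qquad r_2=-\gamma.
\]
Choose $\delta,\gamma\in(0,1)$ so small that $\ell_1+\gamma\ell_2<l/(1+2\delta)$ on $E$. Next choose $\varepsilon$ so small that the average payoff is positive for every $\eta>0$. Then choose $\eta>0$ so small that
\[
\frac{l+\eta}{1+2\delta}<l
\qquad\text{and}\qquad
l+\eta<\ell_1+\gamma p_2^2\ell_2\ \text{ on }I\setminus(E\cup F).
\]
Finally, take $u_1$ to be large.

Whatever the proposer does, $z_1\ge-1$ and $-\gamma\le z_2\le-\gamma p_2^2$. Moreover, $z_0\ge l+\eta$ in $\Gamma_0$, and $z_0\ge(l+\eta)/(1+2\delta)$ in $\Gamma_2$. The bounds on $z_0$ and $z_1$ are equalities if policy $1$ is his strict favorite.

In $\Gamma_0$, the responder therefore accepts $E\cup F$, so $A_1\ge Q_1(F)>0$. For large $u_1$, policy $1$ is his strict favorite, and she rejects the rest of $I$. As $Q_2(F)=0$, \eqref{eq:last} gives $u_0A_0>u_2A_2$.

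In $\Gamma_2$, she accepts $E$, so $A_2\ge Q_2(E)$. If policy $1$ is his strict favorite, she rejects $I\setminus E$ and $A_0=\beta$. Otherwise $A_1\le\max\{u_0,u_2\}/u_1$. Since $q_0\le q_1/l$ on $I\setminus E$, we have $A_0\le\beta+A_1/l$. For large $u_1$, \eqref{eq:last} gives $u_0A_0<u_2A_2$ in both cases.
\end{proof}

\subsection{Proof of Proposition \ref{prop:exotic}}

Let $I=\{1,2\}\times(0,\infty)$. At $(n,t)\in I$, the beneficial kind $0$ has density $te^{-t}/5$. Harmful kind $k\in\{1,2\}$ has density $\omega_{kn}e^{-t}/5$, where $\omega_{kn}=2$ if $k=n$ and $\omega_{kn}=1$ otherwise. The remaining probability is on conclusive signals. This is not a test.

In an equilibrium with trade, $z_0>0$. Put $y_k=|z_k|/z_0$. The responder accepts $(n,t)$ if and only if $t>c_n$, where $c_1=2y_1+y_2$ and $c_2=y_1+2y_2$. Thus
\[
A_0=\frac35+\frac15\sum_n(1+c_n)e^{-c_n},\qquad A_k=\frac15\sum_n\omega_{kn}e^{-c_n}.
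\]
The ratio $A_1/A_2$ is a decreasing function of $c_1-c_2=y_1-y_2$. Also,
\[
\frac{\partial}{\partial c_n}\log\frac{A_k}{A_0}=\frac{e^{-c_n}}5\Big(\frac{c_n}{A_0}-\frac{\omega_{kn}}{A_k}\Big)<0.
\]
To see the sign, let $c=\min\{c_1,c_2\}$. Then $c_n\le2c$, so $c_nA_k\le\frac65ce^{-c}<\frac35\le A_0$. Hence $A_k/A_0$ strictly decreases in $y_1$ and in $y_2$.

Suppose two equilibria with trade have $y\ne y'$. Label the equilibria and the kinds so that $d=y'-y$ has $d_1>0$ and $d_1\ge d_2$. Let $\chi_k=A_k'/A_k$, so that $\chi_1\le\chi_2$. By Assumption \ref{ass:ties}, the proposer switches only toward kinds with a strictly higher $\chi$. So $|z_k'|\ge|z_k|$ if $\chi_k$ is maximal, and $|z_k'|\le|z_k|$ if $\chi_k$ is minimal.

If $\chi_0\ge\chi_2$, then $z_0'\ge z_0$ and $|z_1'|\le|z_1|$, which contradicts $d_1>0$. Hence $\chi_0<\chi_2$, which requires $d_2<0$. As $\chi_2$ is maximal, $|z_2'|\ge|z_2|$, and so $z_0'>z_0$. Then $\chi_0$ is not minimal, so $\chi_1$ is. This gives $|z_1'|\le|z_1|$ and again contradicts $d_1>0$. Therefore $y=y'$, and the two equilibria coincide. \qed

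\subsection{Proof of Theorem \ref{thm:large}}

Index $G$, $L$, and $\Phi$ by $K$. We first show that, for fixed $\rho\in(0,\infty)$,
\begin{equation}\label{eq:ratio}
L_K(\rho)/G_K(\rho)\to0\ \text{ if }\rho>\rho_\infty,\qquad
G_K(\rho)/L_K(\rho)\to0\ \text{ if }\rho<\rho_\infty.
\end{equation}
Suppose $\rho>\rho_\infty$. Choose $w\in(\pi^-/\rho,\pi^+)$, and let $D$ be the set of beneficial policies with $\pi_P>w$. A basket that meets $D$ has $T<\rho$. As in Lemma 3 of AMS, summing over the draws gives
\[
L_K(\rho)\le K\,\E_\phi|\pi_R|\,(1-\phi(D))^{K-1}.
\]
Choose $\delta>0$ such that $D'=\{x\in D:\pi_R(x)\ge\delta\}$ has positive probability. If the first draw lies in $D'$ and no other draw lies in $D\setminus D'$, then $M\in D'$. Hence
\[
G_K(\rho)\ge\delta\,\phi(D')\,(1-\phi(D)+\phi(D'))^{K-1}.
\]
This proves the first limit. The second is symmetric. Take $w\in(\rho\pi^+,\pi^-)$, let $D$ be the set of harmful policies with $e\pi_P>w$, and let $D'=\{x\in D:e(x)|\pi_R(x)|\ge\delta\}$.

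For part (a), $\bar\rho<\infty$ implies $R(0)=0$, so trade requires $\alpha>0$. Since $R'_-(\alpha)\le\rho(\alpha)\le\bar\rho$, condition \eqref{eq:foc} implies $L_K(\bar\rho)\le\bar\rho\,G_K(\bar\rho)$. By \eqref{eq:ratio}, this fails for large $K$.

For part (b), note that if $\rho(\cdot)$ takes the same value at two points of $(0,1]$, concavity of $R$ forces that value to be $\bar\rho$. So $\rho(t)>\rho_\infty$ for $t\in(0,\alpha_\infty)$, and $\rho(t)<\rho_\infty$ for $t\in(\alpha_\infty,1)$. Since $0<R'_-(t)<\infty$, \eqref{eq:ratio} shows that $\Phi_K(t)$ is eventually positive in the first case and eventually negative in the second. By \eqref{eq:foc} and monotonicity, $\Phi_K\ge0$ below an equilibrium leniency and $\Phi_K\le0$ above it. This proves convergence.

Existence follows from Theorem \ref{thm:test}(b). If $\bar\rho>\rho_\infty$, then $\alpha_\infty>0$, so $\alpha^*>0$ for large $K$. If $\bar\rho=\infty$, then either $R(0)>0$ or $R'_-(t)\to\infty$ as $t\downarrow0$. In the latter case $\Phi_K$ is positive near zero. \qed

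\subsection{Proofs of Theorem \ref{thm:ordered} and Corollary \ref{cor:noise}}

We first turn mixing into a cutoff. Let $s(t)$, $t\in(0,1)$, be the quantile function of $m$ on $I$. Write $q_x(t)$ and $v_x(t)$ for the values of these functions at $s(t)$. Each $v_x$ is nondecreasing in $t$, and it is constant on an interval only if $s(\cdot)$ is. Since $q_x$ is monotone and has integral at most one,
\begin{equation}\label{eq:bound}
|v_x(t)|\le|\pi_R(x)|/\min\{t,1-t\}.
\end{equation}

For any proposal $X$, the gain $\E[v_X(s)]$ is strictly increasing in the signal. So a best reply amounts to accepting $t>c$ for some $c\in[0,1]$, and it is active if $c<1$. Its approval rates are
\[
A_x(c)=Q_x(S^+\setminus I)+\int_c^1q_x(t)\,dt.
\]
Put $h_x(t)=q_x(t)/A_x(t)$. On an interval of $t$ that represents an atom of $m$, the function $q_xA_y-q_yA_x$ is constant. Hence $h_x(t)-h_y(t)$ has the sign of the difference between the original hazard rates at $s(t)$. Condition \eqref{eq:U} is therefore equivalent to the same implication for almost every $t$.

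For $c<1$, let $X_c$ be the proposer's best reply, which is almost surely unique. The cutoff $c$ is an equilibrium if and only if
\begin{equation}\label{eq:cut}
\E[v_{X_c}(c-)]\le0\le\E[v_{X_c}(c+)],
\end{equation}
where the first inequality is omitted at $c=0$. For $c\in(0,1)$, let $V(c)=\E[v_{X_c}(c)]$. Almost surely, $X_{c'}=X_c$ for all $c'$ near $c$. By \eqref{eq:bound} and dominated convergence, the two expectations in \eqref{eq:cut} equal $V(c-)$ and $V(c+)$. In particular, $V(c-)\le V(c)\le V(c+)$.

\begin{proof}[Proof of Theorem \ref{thm:ordered}]
For part (a), fix $c<c'<1$. Consider a basket with unique best replies $x=X_c$ and $y=X_{c'}$. If they differ, then
\[
0<\log\frac{A_y(c')}{A_x(c')}-\log\frac{A_y(c)}{A_x(c)}=\int_c^{c'}\big(h_x(t)-h_y(t)\big)\,dt.
\]
By \eqref{eq:U}, there is a $t\in(c,c')$ with
\begin{equation}\label{eq:chain}
v_x(c+)\le v_x(t)\le v_y(t)\le v_y(c'-).
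\end{equation}
If $x=y$, this holds for every $t\in(c,c')$. Thus $\E[v_{X_c}(c+)]\le\E[v_{X_{c'}}(c'-)]$ whenever $c<c'<1$.

Now suppose that both cutoffs are equilibria. By \eqref{eq:cut}, both of these expectations are zero, so \eqref{eq:chain} holds with equality in almost every basket. For any such basket, $s(\cdot)$ is constant on $(c,t]$ and on $[t,c')$. So $m$ has an atom, which proves the second claim.

For the first claim, apply the inequality between expectations to $c<t$ and to $t<c'$. This gives $V(t)=0$ for every $t\in(c,c')$. Multiplying losses by $\kappa$ preserves the order, condition \eqref{eq:U}, and the proposer's best replies. Multiplicity at $\kappa$ therefore requires that $\E[v_{X_t}(t)^+]=\kappa\,\E[v_{X_t}(t)^-]$ for some rational $t$. As $v$ never vanishes, each $t$ admits at most one $\kappa$.

For part (b), take features $x,y$ that violate \eqref{eq:U}, a beneficial feature $g$, and a harmful feature $b$. Choose $t_0\in(0,1)$ at which all four densities are continuous and
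\[
h_x(t_0)>h_y(t_0),\qquad v_x(t_0)>v_y(t_0).
\]
Make four policies with these features. Choose the proposer's payoffs so that, at the cutoff $t_0$, $b$ is strictly best, $g$ is strictly worst, and $x$ and $y$ are tied. The derivative of $\log(A_x/A_y)$ at $t_0$ is negative. So he ranks $x$ above $y$ at cutoffs just below $t_0$, and $y$ above $x$ at cutoffs just above it.

Let the basket have $K$ independent draws, with $p_x=p_y=\varepsilon/K$, $p_b=\beta/K$, and the remaining probability on $g$. Put $p=1-e^{-\varepsilon}$, and evaluate each $v$ at $t_0$. If he ranks $x$ above $y$, then as $K\to\infty$,
\[
\E[v_X]\to(1-e^{-\beta})v_b+e^{-\beta}N_x,\qquad N_x=pv_x+p(1-p)v_y+(1-p)^2v_g.
\]
The opposite ranking replaces $N_x$ by $N_y=N_x-p^2(v_x-v_y)<N_x$. Choose $\varepsilon$ so small that $N_y>0$. Then choose $\beta$ with $N_y<(e^\beta-1)|v_b|<N_x$. For large $K$, the average policy benefits the responder, and $\E[v_X]$ is positive under the first ranking and negative under the second. Fix such a $K$. There are cutoffs $c_1<t_0<c_2$ in $(0,1)$ at which the four policies are strictly ranked and
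\begin{equation}\label{eq:signs}
V(c_1)>0>V(c_2).
\end{equation}

These inequalities persist for $\kappa$ near one. They also persist when we add small independent uniform noise to the proposer's payoffs, which secures Assumption \ref{ass:ties}. Under the additional hypotheses in (b), $v_\theta(c_k)$ is continuous in $\theta$, and so is $A_\theta(c_k)$ by Scheff\'e's lemma. We may then replace the four-point distribution by a weakly close one with a strictly positive density on a rectangle. By \eqref{eq:bound}, this preserves \eqref{eq:signs} and gives a standard environment.

It remains to deduce two equilibria from \eqref{eq:signs}. Let $c^*=\sup\{c\in[c_1,c_2]:V(c)\ge0\}$. Because $V$ can jump only upward, $c_1<c^*<c_2$ and $V(c^*-)\le V(c^*+)=0$. So $c^*$ satisfies \eqref{eq:cut}. Next, let $c_*=\inf\{c\in(0,c_1]:V(c)\ge0\}$. If $c_*>0$, then $V(c_*-)\le0\le V(c_*+)$. If $c_*=0$, take $\hat c_n\downarrow0$ with $V(\hat c_n)\ge0$. For each $t\in(0,1)$, eventually $\E[v_{X_{\hat c_n}}(t)]\ge0$, and so $\E[v_{X_0}(t)]\ge0$. In either case $c_*$ satisfies \eqref{eq:cut}. Thus $c_*<c^*<1$ are two active equilibria.
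\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:noise}]
Strict log-concavity makes $\theta\,\psi((s-\theta)/\sigma)/\psi(s/\sigma)$ strictly increasing in $s$ for $\theta\ne0$. So the evidence is ordered, and $m$ has no atoms. Strict log-concavity also makes $h_\theta(s)$ strictly decreasing in $\theta$. By continuity, \eqref{eq:U} holds if and only if $\theta\,\psi((s-\theta)/\sigma)$ is nondecreasing in $\theta\in[-b,b]$ for every $s$. Differentiating, this says that $\theta\psi'(\xi)\le\sigma\psi(\xi)$ for all $|\theta|\le b$ and all $\xi$, which is the stated bound. Theorem \ref{thm:ordered} now gives the equivalence. Finally, $|\psi'|/\psi$ equals $|\tanh(\xi/2)|$ for logistic noise and $|\xi|$ for Gaussian noise.
\end{proof}

\end{document}
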